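\documentclass{article}
\usepackage{amsmath,amssymb,latexsym,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\vspace{2mm}}

\newcommand{\HG}{{\cal H}}
\newcommand{\JT}{J\!T}
\newcommand{\F}{\mathrm{Fr}}
\newcommand{\nodes}{\mathit{nodes}}
\newcommand{\tp}{\mathit{top}}
\newcommand{\tc}{C_{\top}}

\begin{document}

\title{Tree Projections and the Robber and Captain Game:\\ Short Proofs of Monotonicity and Normal Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tree projections are a common generalization of tree decompositions and generalized hypertree decompositions. Greco and Scarcello proved that a pair of hypergraphs has a tree projection exactly when the Captain wins the Robber and Captain game on it, and that she can then win monotonically. They also proved that minimal tree projections have join trees in normal form.

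This paper gives short, self-contained proofs of both results. First, it is shown that a Captain who always plays an inclusion-minimal move among the fastest ones is automatically monotone. The argument removes one cop from one move. It also shows that the least number of rounds needed to win is the least height of a join tree of a tree projection. Second, the normal form is obtained from the game, by letting the Captain walk down an arbitrary join tree.
\end{abstract}

\section{Introduction}

\subsection{Structural Decomposition Methods and Their Games}

Conjunctive queries and constraint satisfaction problems are hard in general, but they become tractable when their hypergraphs are acyclic. Structural decomposition methods extend this tractability by covering a given hypergraph $\HG_1$ with an acyclic one, whose hyperedges stand for subproblems that are cheap to solve. If the affordable subproblems are listed as the hyperedges of a second hypergraph $\HG_2$, such a cover is called a \emph{tree projection}~\cite{GS84}. Suitable choices of $\HG_2$ yield treewidth and generalized hypertree width.

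Decomposition methods are often described by pursuit games. A decomposition corresponds to a \emph{monotone} strategy, under which the Robber never regains lost ground, and the delicate issue is whether other strategies are stronger. They are not in the Robber and Cops game for treewidth~\cite{ST93}, while they are in the Robber and Marshals game for hypertree width~\cite{GLS03,A04}. For tree projections, Greco and Scarcello~\cite{GS08,GS14} introduced the \emph{Robber and Captain} game and proved the two results below. (Statement numbers refer to the arXiv version of~\cite{GS14}.)

\medskip
\noindent\textbf{(R1) The game characterizes tree projections, and it is monotone.} A tree projection, a winning strategy, and a monotone winning strategy either all exist or all fail to exist~\cite[Theorems 4.11--4.13]{GS14}. The proof of monotonicity takes a winning strategy that uses the fewest cops over its whole game tree, edits it at a non-monotone move, and establishes five intermediate properties to show that the edited strategy still wins. The same approach is recalled in~\cite{GS17}, and we know of no other proof. The passage from tree projections to strategies is derived in~\cite{GS14} from the next result.

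\medskip
\noindent\textbf{(R2) Minimal tree projections have a normal form.} They admit join trees, with any prescribed root, whose subtrees match the components of $\HG_1$ and induce connected parts of it~\cite[Theorem 3.20]{GS14}. The proof combines the normal form of hypertree decompositions~\cite{GLS02}, a splitting construction on join trees, and an algorithm of Fraigniaud and Nisse~\cite{FN06}.

\subsection{Contributions}

We prove (R1) and (R2) from the definitions, without using any earlier theorem. In particular:

\begin{itemize}
\item[$\blacktriangleright$] We single out \emph{frugal} moves, which lead to capture as fast as possible and contain no dispensable cop, and we show that frugal play is monotone (Lemma~\ref{lem:key}). The idea of withdrawing from a move the cops that the next move abandons is due to Greco and Scarcello. So is the description of the Robber's options in Lemma~\ref{lem:options}, which we reprove. What is new is the extremal choice. It concerns a single move, so that no strategy has to be rebuilt and verified.

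\item[$\blacktriangleright$] We obtain (R1) in a sharper form, not stated in~\cite{GS14}, where rounds correspond exactly to levels of a join tree (Theorem~\ref{thm:main}). The two translations between monotone strategies and decompositions follow the standard pattern of~\cite{ST93,GLS03}, and do not need (R2).

\item[$\blacktriangleright$] We deduce (R2) from these translations. Going from a minimal tree projection to a strategy and back must return the same hypergraph, and the tree of the strategy is the required join tree (Theorem~\ref{thm:nf}). The trimming of hyperedges involved here goes back to~\cite{GLS02}. Related structure is known for minimal triangulations and their clique trees~\cite{BT01,CKKK}.
\end{itemize}

\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:game} proves (R1), and Section~\ref{sec:minimal} proves (R2). Section~\ref{sec:concl} discusses a consequence and the scope of the argument.

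\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Hypergraphs and Tree Projections.} Hypergraphs are finite, and each node belongs to some hyperedge. A hypergraph is \emph{reduced} if no hyperedge is properly contained in another. We write $\HG\leq\HG'$ if every hyperedge of $\HG$ is a subset of some hyperedge of $\HG'$.

A \emph{tree decomposition} of $\HG$ is a rooted tree, with vertices labeled by subsets of $\nodes(\HG)$, such that each hyperedge is contained in a label and the vertices whose labels contain any given node induce a subtree (the \emph{connectedness condition}). Its \emph{height} is the number of vertices on a longest path from the root to a leaf. It is a \emph{join tree} if its labels are the hyperedges of $\HG$, each occurring once; we then identify vertices with labels. A hypergraph with a join tree is \emph{acyclic}. A \emph{tree projection} of a pair $(\HG_1,\HG_2)$ is an acyclic hypergraph $\HG_a$ with $\HG_1\leq\HG_a\leq\HG_2$. The following is folklore.

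\begin{fact}\label{fact:contract}
The inclusion-maximal labels of a tree decomposition of height $q$ form a reduced hypergraph having a join tree of height at most $q$.
\end{fact}
\begin{proof}
If the label of a vertex $p$ is contained in that of another vertex, then it is contained in the label of the neighbor of $p$ in that direction. Contract the edge to this neighbor, keeping the neighbor's label, and repeat as long as possible. Each step preserves the connectedness condition and the set of maximal labels, and does not increase the height.
\end{proof}

\noindent\textbf{Components.} Fix a pair $(\HG_1,\HG_2)$, and let $V=\nodes(\HG_1)\neq\emptyset$. Unless we say otherwise, the following notions refer to $\HG_1$. An \emph{$[M]$-path} is a sequence of nodes outside $M$ in which consecutive nodes share a hyperedge. The \emph{$[M]$-components} are the classes of $V\setminus M$ under reachability by $[M]$-paths. For $C\subseteq V$, the \emph{frontier} $\F(C)$ is the union of the hyperedges that meet $C$, and the \emph{border} is $\partial C=\F(C)\setminus C$. Thus $\partial D\subseteq M$ for every $[M]$-component $D$, and $\F(D)$ meets no other $[M]$-component.

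\section{Game-Theoretic Characterization}\label{sec:game}

In each round of the game, the Captain deploys some cops from a single squad, that is, from a hyperedge of $\HG_2$. She may use only nodes within the Robber's territory or adjacent to it. Meanwhile the Robber runs along $\HG_1$, hindered only by the cops who stay in place.

\begin{definition}[\cite{GS14}]\label{def:game}\em
A \emph{position} is a subset of a hyperedge of $\HG_2$. A \emph{configuration} is either the initial pair $(\emptyset,V)$, or a pair $(P,C)$ where $P$ is a position and $C$ is a $[P]$-component. We call $C$ its \emph{region}. In both cases, $C\cap P=\emptyset$ and $\partial C\subseteq P$.

A \emph{move} in $(P,C)$ is a position $M\subseteq\F(C)$. Its \emph{options} are the $[M]$-components that can be reached from $C$ by a $[P\cap M]$-path.\footnote{In~\cite{GS14}, an option $D$ is required to make $C\cup D$ connected by $[P\cap M]$-paths. This is the same condition, except in the initial configuration of a disconnected $\HG_1$. There our wording lets the Robber start anywhere, as the node-by-node rules of~\cite{GS14} do.} In a \emph{round}, the Captain plays a move $M$, the Robber picks an option $D$, and the game continues from $(M,D)$. If there is no option, the Robber is captured. The move is \emph{monotone} if all its options are contained in $C$.

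A \emph{strategy} assigns a move to each configuration. It \emph{wins within $q$ rounds} if every play that follows it from $(\emptyset,V)$ ends in capture after at most $q$ rounds, and it is \emph{winning} if this holds for some $q$. It is \emph{monotone} if all moves in these plays are monotone.\hfill$\Box$
\end{definition}

\subsection{Monotonicity of Frugal Strategies}

We begin with a second description of the options, in which the previous position does not appear.

\begin{lemma}\label{lem:options}
Let $M$ be a move in $(P,C)$.
\begin{enumerate}
\item[(a)] Its options are the $[M]$-components that meet $\F(C)$.
\item[(b)] It is monotone if, and only if, $\partial C\subseteq M$. In this case, its options are the $[M]$-components contained in $C$, and they partition $C\setminus M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $D$ be an $[M]$-component. If $D$ meets $\F(C)$, then at most one step leads from $C$ to $D$, and both sets avoid $P\cap M$. If $D$ misses $\F(C)$, then $\partial D$ misses $C$, so that $\partial D\subseteq M\setminus C\subseteq\partial C\subseteq P$. Hence $\partial D\subseteq P\cap M$, and no $[P\cap M]$-path enters $D$ from $C$.

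(b) By (a), a node of $\partial C\setminus M$ lies in an option, which is then not contained in $C$. If $\partial C\subseteq M$, an $[M]$-component that meets $\F(C)$ meets $C$, and cannot leave it.
\end{proof}

So we may speak of the moves in a region, and of their options. We now measure how far a region is from capture, as usual in reachability games.

\begin{definition}\em
Let $W_0=\emptyset$, and let $W_q$ be the set of regions having a move whose options all belong to $W_{q-1}$. The \emph{rank} $\rho(C)$ is the least $q$ with $C\in W_q$, or $\infty$ if there is none. A move in a region $C$ of finite rank is \emph{fast} if all its options have rank less than $\rho(C)$. It is \emph{frugal} if it is fast and no proper subset of it is fast.\hfill$\Box$
\end{definition}

Since $W_0\subseteq W_1\subseteq\cdots$, for $q\geq1$ we have $\rho(C)\leq q$ exactly when some move in $C$ has only options of rank less than $q$. In particular, every region of finite rank has a fast move, and therefore a frugal one. The next lemma is the core of the paper.

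\begin{lemma}\label{lem:key}
Let $M$ be a frugal move in $C$, and let $D$ be one of its options. Then every fast move $M'$ in $D$ is monotone.
\end{lemma}
\begin{proof}
Suppose that there is a node $X\in\partial D\setminus M'$. Then $X\in M$. We show that the smaller move $M^-=M\setminus\{X\}$ is still fast in $C$, a contradiction. Let $D^+$ be the $[M^-]$-component containing $X$, and note that $D\subseteq D^+$.

The position $M'\subseteq\F(D)\subseteq\F(D^+)$ can be played in $(M^-,D^+)$ as well as in $(M,D)$. The same cops stay in place in the two cases, because $M^-\cap M'=M\cap M'$. The connected set $D^+$ avoids these cops, so the Robber reaches the same nodes from $D^+$ as from $D$. Hence $M'$ has the same options in both configurations, and $\rho(D^+)\leq\rho(D)<\rho(C)$.

Any option of $M^-$ in $C$ other than $D^+$ avoids $X$, and so is an $[M]$-component. It meets $\F(C)$, so it is an option of $M$ by Lemma~\ref{lem:options}(a). Therefore it also has rank less than $\rho(C)$.
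\end{proof}

\begin{theorem}\label{thm:monotone}
Assume that some strategy wins within $q$ rounds. Then any strategy that plays a frugal move in each region of finite rank is monotone and wins within $q$ rounds.
\end{theorem}
\begin{proof}
By induction on the number of remaining rounds, the assumption gives $\rho(V)\leq q$. Under frugal play the rank drops in each round, so capture occurs within $q$ rounds. The first move is trivially monotone, and all later ones are monotone by Lemma~\ref{lem:key}.
\end{proof}

\begin{example}\label{ex:path}\em
Let $\HG_1$ be the path on the nodes $1,2,3,4,5$, and let $\HG_2$ consist of its edges together with $\{1,3\}$. The regions of rank $1$ are $\{1\}$ and $\{5\}$. The regions $\{2\}$, $\{1,2\}$, and $\{4,5\}$ have rank $2$, and $\rho(V)=3$. The opening $\{1,3\}$ is fast. However, in its option $\{2\}$, the fast move $\{2,3\}$ lets the Robber return to node $1$. Thus speed alone does not force monotonicity. Dropping node $1$ from the opening, as in Lemma~\ref{lem:key}, gives the frugal move $\{3\}$.\hfill$\lhd$
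\end{example}

\begin{remark}\em
The proof of Lemma~\ref{lem:key} does not claim that $M'$ becomes monotone in $D^+$. Such a claim appears as Property~$P_3$ in the proof of~\cite[Lemma 4.9]{GS14}, and it can fail. In Example~\ref{ex:path}, take $M=\{2,3\}$, $D=\{1\}$, and the (non-fast) move $M'=\{1\}$. After node $2$ is withdrawn from $M$, the region is $\{1,2\}$, and $M'$ misses its border $\{3\}$. What matters is only that the options of $M'$ do not change.
\end{remark}

\subsection{Strategies and Join Trees}

It remains to translate between monotone strategies and tree projections. Let $\sigma$ be a monotone winning strategy. Its \emph{move tree} $T(\sigma)$ has the initial configuration at the root. Each vertex is labeled by the move that $\sigma$ plays there, and has one child for each option of that move. The height of $T(\sigma)$ is the number of rounds in a longest play.

\begin{lemma}\label{lem:tree}
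The subtree of $T(\sigma)$ rooted at a vertex with region $C$ is a tree decomposition of the hypergraph formed by the hyperedges of $\HG_1$ that meet $C$. In particular, the union of its labels is $\F(C)$.
\end{lemma}
\begin{proof}
We use induction from the leaves. Let $M$ be the label of the vertex, and let its children have regions $D_1,\dots,D_k$ and labels $M_1,\dots,M_k$. By Lemma~\ref{lem:options}(b), $\F(C)$ is the disjoint union of $M,D_1,\dots,D_k$, and $\partial D_i\subseteq M\cap M_i$. The labels of the $i$-th subtree lie in $D_i\cup\partial D_i$. Hence a node of $D_i$ occurs only in that subtree, and a node of $M$ that occurs there belongs to $M_i$. This gives the connectedness condition. A hyperedge that meets $C$ either meets some $D_i$, and is covered in the $i$-th subtree, or is contained in $M$.
\end{proof}

Conversely, let $\JT$ be a join tree of a tree projection $\HG_a$. For a region $C$, let $\tp(C)$ be the lowest common ancestor in $\JT$ of the hyperedges of $\HG_a$ that meet $C$. If $C$ is a component, then these hyperedges induce a subtree, because $C$ is connected and $\HG_1\leq\HG_a$. In that case $\tp(C)$ itself meets $C$. Let $\tau$ be the strategy that plays
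\[
\tp(C)\cap\F(C)
\]
in region $C$. This set is a position, since $\HG_a\leq\HG_2$.

\begin{lemma}\label{lem:walk}
The strategy $\tau$ is monotone. Whenever a play that follows it passes from a region $C$ to a region $D$, the vertex $\tp(D)$ is a proper descendant of $\tp(C)$.
\end{lemma}
\begin{proof}
We show that $\partial C\subseteq\tp(C)$ holds along the play, starting from $\partial V=\emptyset$. If it holds for $C$, then the move $M$ of $\tau$ is monotone, and each option $D$ lies in $C\setminus\tp(C)$. Since $\tp(D)$ meets $D$, it is a proper descendant of $\tp(C)$. Now let $X\in\partial D$. Then $X\in M\subseteq\tp(C)$. Moreover, $X$ belongs to a hyperedge of $\HG_a$ that meets $D$, and that hyperedge lies in the subtree rooted at $\tp(D)$. By the connectedness condition, $X\in\tp(D)$.
\end{proof}

We can now state the characterization. Leaving $q$ unrestricted gives (R1).

\begin{theorem}\label{thm:main}
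For every pair $(\HG_1,\HG_2)$ and every $q\geq1$, the following are equivalent:
\begin{enumerate}
\item[(1)] some strategy wins within $q$ rounds;
\item[(2)] some monotone strategy wins within $q$ rounds;
\item[(3)] $(\HG_1,\HG_2)$ has a tree projection with a join tree of height at most $q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:monotone} shows that (1) implies (2). Given a strategy $\sigma$ as in (2), Lemma~\ref{lem:tree} shows that $T(\sigma)$ is a tree decomposition of $\HG_1$. Its labels are positions and its height is at most $q$, so Fact~\ref{fact:contract} yields (3). Given (3), the strategy $\tau$ wins within $q$ rounds by Lemma~\ref{lem:walk}.
\end{proof}

\section{Minimal Tree Projections}\label{sec:minimal}

In this section, we apply the two translations above to a minimal tree projection. We first recall the relevant notions from~\cite{GS14}.

\subsection{Minimality and Normal Form}

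\begin{definition}\em
Write $\HG\subseteq\HG'$ if each hyperedge of $\HG$ that is not in $\HG'$ is a subset of a hyperedge of $\HG'$ that is not in $\HG$. A tree projection $\HG_a$ is \emph{minimal} if no other tree projection $\HG_b$ of the same pair satisfies $\HG_b\subseteq\HG_a$.\hfill$\Box$
\end{definition}

Minimality will be used only in the following way.

\begin{fact}\label{fact:min}
If $\HG_a$ is a minimal tree projection and $\HG_b\leq\HG_a$ is a reduced tree projection, then $\HG_b=\HG_a$.
\end{fact}
\begin{proof}
A hyperedge of $\HG_b$ that is not in $\HG_a$ is a proper subset of a hyperedge of $\HG_a$. The latter is not in $\HG_b$, which is reduced. Hence $\HG_b\subseteq\HG_a$.
\end{proof}

For a vertex $h$ of a join tree $\JT$, let $\nodes(\JT_h)$ be the set of nodes occurring in the subtree rooted at $h$.

\begin{definition}\label{def:nf}\em
A join tree $\JT$ of a tree projection is an \emph{$\HG_1$-component tree} if there are sets $\tc(h)$, equal to $V$ at the root, such that the following hold for each vertex $h_r$:
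\begin{enumerate}
\item[(i)] for each child $h_s$, the set $\tc(h_s)$ is the unique $[h_r]$-component such that $\nodes(\JT_{h_s})=\tc(h_s)\cup(h_s\cap h_r)$, and $h_s$ meets $\tc(h_s)$ and is contained in $\F(\tc(h_s))$;
\item[(ii)] each $[h_r]$-component contained in $\tc(h_r)$ equals $\tc(h_s)$ for exactly one child $h_s$.
\end{enumerate}
The tree is \emph{$\HG_1$-connected} if, after deleting any one of its edges, the nodes occurring on either side induce a connected sub-hypergraph of $\HG_1$. It is in \emph{normal form} if it has both properties.\hfill$\Box$
\end{definition}

The second property presupposes that $\HG_1$ is connected, an assumption left implicit in~\cite{GS14}. For instance, if $\HG_1=\HG_2$ consists of three disjoint hyperedges, then it is its own minimal tree projection, and none of its join trees is $\HG_1$-connected.

\subsection{The Move Tree of a Minimal Tree Projection}

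The strategy $\tau$ may in general trim, skip, or split the hyperedges of $\HG_a$. We next show that minimality rules out all of this.

\begin{lemma}\label{lem:rigid}
Let $\HG_a$ be a minimal tree projection, let $\JT$ be any of its join trees, rooted at any hyperedge $h$, and let $\tau$ be the associated strategy. Then $\HG_a$ is reduced, $\nodes(\HG_a)=V$, and $T(\tau)$ is a join tree of $\HG_a$ rooted at $h$. Each vertex of $T(\tau)$ with region $C$ has label $\tp(C)$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:tree} and~\ref{lem:walk} and Fact~\ref{fact:contract}, the maximal labels of $T(\tau)$ form a reduced tree projection $\HG_b\leq\HG_a$ with node set $V$. By Fact~\ref{fact:min}, $\HG_b=\HG_a$. In particular, all hyperedges of $\HG_a$ meet $V$, so that $\tp(V)=h$.

Let $g$ be a hyperedge of $\HG_a$. It labels some vertex $p$ of $T(\tau)$, say with region $C$. Then $g\subseteq\F(C)$ and $g\subseteq\tp(C)$, and hence $g=\tp(C)$ because $\HG_a$ is reduced. Suppose that another vertex $p'$, with region $C'$, also has $\tp(C')=g$. By Lemma~\ref{lem:walk}, neither of $p$ and $p'$ is an ancestor of the other. So $C$ and $C'$ lie in distinct options of one move, and $\F(C)\cap C'=\emptyset$. But $g\subseteq\F(C)$ meets $C'$, a contradiction.

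Thus, for each $g$, exactly one vertex has a region with top $g$, and that vertex is labeled $g$. This accounts for all vertices of $T(\tau)$.
\end{proof}

\begin{theorem}[Normal Form]\label{thm:nf}
Let $\HG_a$ be a minimal tree projection of $(\HG_1,\HG_2)$.
\begin{enumerate}
\item[(a)] Every hyperedge of $\HG_a$ is the root of a join tree that is an $\HG_1$-component tree.
\item[(b)] If $\HG_1$ is connected, then every join tree of $\HG_a$ is $\HG_1$-connected. Hence the trees in (a) are in normal form.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Take the join tree $T(\tau)$ of Lemma~\ref{lem:rigid}, and let $\tc$ assign to each vertex its region. Condition~(ii) is Lemma~\ref{lem:options}(b). For~(i), let $h_s$ be a child of $h_r$, with region $D$. Then $h_s=\tp(D)$ meets $D$ and is contained in $\F(D)$. Since $\partial D\subseteq h_s\cap h_r$ and $h_r$ misses $D$, we have $h_s\cap h_r=\partial D$. By Lemma~\ref{lem:tree}, the nodes in the subtree of $h_s$ form the set $\F(D)=D\cup(h_s\cap h_r)$. This set determines $D$, by removal of $h_r$.

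(b) Let $h_r$ and $h_s$ be adjacent in a join tree $\JT$. Root $\JT$ at $h_r$, and let $U=\nodes(\JT_{h_s})$. By Lemma~\ref{lem:rigid}, there is a component $D$ with $h_s=\tp(D)\subseteq\F(D)$. All hyperedges of $\HG_a$ that meet $D$ lie in the subtree of $h_s$. Hence $\F(D)\subseteq U$, and $\F(D)$ is connected through hyperedges of $\HG_1$ contained in $U$. A node of $U\setminus\F(D)$ is not in $h_s$, so it occurs only in the subtree of $h_s$, and all hyperedges of $\HG_1$ containing it lie in $U$. Therefore a shortest path in $\HG_1$ from any node of $U$ to $\F(D)$ uses only hyperedges contained in $U$.
\end{proof}

The preservation of components~\cite[Theorem 3.10]{GS14}, which is a step in the original proof, now follows as a consequence.

\begin{corollary}
A minimal tree projection $\HG_a$ has at most $|V|$ hyperedges. For each of them, say $h$, the $[h]$-components of $\HG_a$ and of $\HG_1$ coincide.
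\end{corollary}
\begin{proof}
Take an $\HG_1$-component tree rooted at $h$. Each vertex $g$ is the topmost occurrence of the nodes in $g\cap\tc(g)\neq\emptyset$, which gives the bound. Each hyperedge of $\HG_a$ other than $h$ is contained in $D\cup h$, for some $[h]$-component $D$ of $\HG_1$. So $\HG_a$ joins no two of these components, and it splits none because $\HG_1\leq\HG_a$.
\end{proof}

\section{Applications and Conclusion}\label{sec:concl}

We have derived the monotonicity of the Robber and Captain game from the removal of a single cop, and the normal form of minimal tree projections from a single strategy.

As an application, let $\HG^k$ have as hyperedges all unions of at most $k$ hyperedges of $\HG$. The generalized hypertree decompositions of $\HG$ of width at most $k$ correspond to the tree decompositions of $\HG$ whose labels are positions for $(\HG,\HG^k)$. By Theorem~\ref{thm:main} and Fact~\ref{fact:contract}, their least height equals the least number of rounds in which the Captain can win on this pair, whether or not she plays monotonically.

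Finally, the rule $M\subseteq\F(C)$ is essential to Lemma~\ref{lem:options}(a), and through it to Lemma~\ref{lem:key}. Our argument therefore does not cover games where cops may land anywhere, such as that of Seymour and Thomas~\cite{ST93}, or its variant with a bounded number of placements, whose monotonicity was proved by Adler and Fluck~\cite{AF24}.

\end{document}
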